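\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Strip}{\mathbb S}
\newcommand{\Tube}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Monotone metrics on Gaussian states]{Monotone metrics on Gaussian states: Classification, analytic continuation and positive real functions of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

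\begin{document}

\begin{abstract}
Petz showed that the metrics on quantum states which are contracted by all channels are parametrized by operator monotone functions of one variable. We solve the corresponding classification problem for Gaussian states and Gaussian channels, both bosonic and fermionic, with no regularity assumption. The monotone metrics on covariance matrices are in bijection with the positive real functions of \emph{two} complex variables, and Petz's metrics are those that ignore the second variable. More generally, we classify the monotone inner products on Wick polynomials of every degree. We also determine which of the metrics are Hessians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\C_+$ for the open right half plane. A \emph{positive real function} of $d$ variables is a holomorphic map $h:\C_+^d\to\C_+$ which is real on $(0,\infty)^d$. We denote the class of these functions by $\PR_d$.

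In one variable they are described by measures. We use the coordinate $z=e^\alpha$, where $\alpha$ runs over the strip $\Strip=\{|\IM\alpha|<\pi/2\}$.

\begin{theorem}[Herglotz]\label{herglotz}
A function $G$ is a holomorphic map $\Strip\to\C_+$ which is real on $\R$ if and only if, for some nonzero finite positive measure $\mu$ on $[-1,1]$,
\[
G(\alpha)=\int\frac{d\mu(\lambda)}{\cosh\alpha-\lambda\sinh\alpha}.
\]
\end{theorem}

This is the usual formula on the disk in the variable $\tanh(\alpha/2)$, with the masses at $e^{\pm i\theta}$ merged and $\lambda=\cos\theta$.

A function $\varphi$ on $(0,\infty)$ is \emph{operator monotone} if $0<x_1\le x_2$ implies $\varphi(x_1)\le\varphi(x_2)$ for matrices of every size.

\begin{theorem}[L\"owner \cite{Lo}, see \cite{KA}]\label{lowner}
A function $\varphi:(0,\infty)\to(0,\infty)$ is operator monotone if and only if, for some nonzero finite positive measure $\nu$ on $[0,\infty]$,
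\[
\varphi(x)=\int\frac{(1+t)x}{x+t}\,d\nu(t).
\]
\end{theorem}

These functions govern quantum information geometry. Chentsov \cite{Ce} proved that, up to scale, the Fisher metric is the only metric on finite probability simplices that is contracted by all Markov maps. Morozova and Chentsov \cite{MC} took up the quantum problem, and Petz solved it.

\begin{theorem}[Petz \cite{Pe}]\label{petz}
The continuous Riemannian metrics on invertible density matrices of all sizes that are contracted by all quantum channels are those of the form
\[
g_\rho(\dot\rho)=\sum_{j,l}\frac{|\dot\rho_{jl}|^2}{p_l\,\varphi(p_j/p_l)},\qquad \rho=\diag(p_j),
\]
where $\varphi$ is positive and operator monotone and $\varphi(x)=x\varphi(1/x)$.
\end{theorem}

The substitution $\varphi(e^{2\alpha})=e^\alpha h(\cosh\alpha)$ matches these $\varphi$ with the functions $h\in\PR_1$, as one sees from Theorems \ref{herglotz} and \ref{lowner} and Lemma \ref{even} below. We call $h$ the \emph{parameter} of the Petz metric.

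In quantum optics and in free fermion systems one often has access only to Gaussian states and Gaussian channels. We answer the question of Chentsov, Morozova and Petz in that setting.

\subsection{Gaussian states and Gaussian channels}

We recall the standard description; see \cite{Ho} for bosons and \cite{Br} for fermions. Real parts, imaginary parts and conjugates of matrices are taken entrywise.

A system of $n$ modes has self-adjoint fields $\phi_1,\dots,\phi_{2n}$. For bosons $[\phi_j,\phi_l]=2i\Omega_{jl}$, where $\Omega$ is the standard symplectic matrix. For fermions $\{\phi_j,\phi_l\}=2\delta_{jl}$. A faithful Gaussian state is determined by its mean $m\in\R^{2n}$, which is zero for fermions, and its \emph{two-point matrix}
\[
A_{jl}=\langle(\phi_j-m_j)(\phi_l-m_l)\rangle .
\]
The two-point matrices are exactly the positive definite Hermitian matrices with
\[
\IM A=\Omega\quad\text{(bosons)},\qquad \RE A=I\quad\text{(fermions)}.
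\]
Thus a tangent vector $\dot A$ is real symmetric for bosons and imaginary antisymmetric for fermions.

A \emph{Gaussian channel} from $n$ modes to $n'$ modes acts by
\[
m\mapsto Xm+d,\qquad A\mapsto XAX^T+N.
\]
Here $X$ is a real $2n'\times2n$ matrix, and $N$ is any positive semidefinite matrix for which the output has the prescribed imaginary part (bosons) or real part (fermions). The vector $d$ is arbitrary for bosons and zero for fermions. Consequently, a channel with linear part $X$ carries $A$ to $A'$ if and only if
\begin{equation}\label{arrow}
XAX^T\le A'.
\end{equation}

For any positive definite Hermitian matrix $A$ we write
\begin{equation}\label{VR}
V=\RE A,\qquad A=V^{1/2}(I+R)V^{1/2}.
\end{equation}
The matrix $R$ is Hermitian, $\overline R=-R$, and the spectrum of $R$ lies in $(-1,1)$. We denote its spectral projections by $P_r$. For bosons, $V$ is the covariance matrix and the eigenvalues of $R$ are $\pm1/\nu_j$, where the $\nu_j>1$ are the symplectic eigenvalues of $V$.

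\subsection{Monotone metrics}

\begin{definition}
A \emph{monotone metric} assigns a positive definite quadratic form $g_\rho$ on the tangent space to each faithful Gaussian state $\rho$, on any number of modes, so that
\[
g_{\Phi(\rho)}(X\dot m,X\dot AX^T)\le g_\rho(\dot m,\dot A)
\]
for each Gaussian channel $\Phi$, with linear part $X$, such that $\Phi(\rho)$ is faithful. No continuity in $\rho$ is assumed.
\end{definition}

Petz's metrics restrict to monotone metrics, but there are others. For centered bosonic states, define a quadratic form on real symmetric matrices by $q_A(H)=2\tr(HAHA)$. If \eqref{arrow} holds, then $q_A(X^THX)\le q_{A'}(H)$. So the form dual to $q$ is a monotone metric. On the thermal states $V=\nu I$ of one mode it is
\[
\frac{d\nu^2}{\nu^2+1}.
\]
These states commute, so on them every Petz metric is a constant multiple of the classical Fisher metric, which is $d\nu^2/(\nu^2-1)$.

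Earlier work has concentrated on Petz's family. Monras \cite{Mo} computed the Bures metric on bosonic Gaussian states, Kim et al.\ \cite{Kim} computed the restrictions of all the Petz metrics, and B\'eny \cite{Be} studied them in polynomial directions. A recent theorem of Kerskens \cite{Ke} singles out the Gaussian Bures metric, but it is expressly confined to Petz's family. Some monotones special to Gaussian operations are also known, such as the Fisher metric of the Wigner function (compare \cite{AGS}) and the asymmetry monotones of Koukoulekidis and Marvian \cite{KM}. We know of no earlier description of all monotone metrics, for bosons or for fermions. The following theorem gives one. Put $w_r=\sqrt{1-r^2}$.

\begin{theorem}\label{main}
The monotone metrics on bosonic Gaussian states are exactly the forms
\begin{equation}\label{metric}
g(\dot m,\dot A)=\sum_r\frac{\|P_rV^{-1/2}\dot m\|^2}{k_1(r)}
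+\frac12\sum_{r,s}\frac{\|P_rV^{-1/2}\dot AV^{-1/2}P_s\|_2^2}{k_2(r,s)},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm and
\[
k_1(r)=w_r\,h_1\Big(\frac1{w_r}\Big),\qquad
k_2(r,s)=w_rw_s\,h_2\Big(\frac{1-rs}{w_rw_s},\frac{1+rs}{w_rw_s}\Big)
\]
with $h_1\in\PR_1$ and $h_2\in\PR_2$. For fermionic Gaussian states, and for centered bosonic ones, the same holds with the first sum omitted. The metric determines the functions $h_j$ that appear in it.
\end{theorem}

In particular, monotone metrics are automatically real analytic, and bosons and fermions have the same covariance parameters. The Petz metric with parameter $h$ has $h_1=h$ and $h_2(a,b)=h(a)$; see Proposition \ref{petzprop}. The Bures metric has $h_2=a$, the example above has $h_2=b$, and the Fisher metric of the Wigner function has $h_2=(a+b)/2$. Since $ih_2(-iz_1,-iz_2)$ is a Pick function of two variables, the representations of \cite{ATY} give resolvent formulas for all the $h_2$.

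Several familiar features of Petz's family are lost. There is no smallest normalized metric. A metric is not determined by its values on one mode. The Hessian metrics, which reduce to a single ray in Petz's family, are now parametrized by measures. These facts are proved in Section \ref{special}.

\subsection{Wick polynomials}

The form dual to a metric acts on observables of degree at most two. Our method treats all degrees together.

Let $S^k(n)\subset(\R^{2n})^{\otimes k}$ consist of the symmetric tensors for bosons and the antisymmetric tensors for fermions. At a Gaussian state, $S^k(n)$ parametrizes the self-adjoint Wick polynomials of degree $k$. A Gaussian channel acts on them, in the Heisenberg picture, by $(X^T)^{\otimes k}$; see \cite{Be} for bosons.

Fix a nonempty set $K$ of positive integers, and let $F(n)=\bigoplus_{k\in K}S^k(n)$ be the algebraic direct sum. For a matrix $M$ and $u=(u_k)\in F(n)$ we write $Mu=(M^{\otimes k}u_k)$.

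\begin{definition}
A \emph{monotone covariance} assigns a positive definite quadratic form $q_A$ on $F(n)$ to each two-point matrix $A$, on any number $n$ of modes, so that \eqref{arrow} implies
\[
q_A(X^Tu)\le q_{A'}(u)\qquad\text{for all }u\in F(n').
\]
\end{definition}

Let $R_j$ denote $R$ acting on the $j$th factor of a tensor power. These operators commute. Given functions $\kappa_k$ of $k$ variables, we put
\begin{equation}\label{qkappa}
q^\kappa_A(u)=\sum_{k\in K}k!\,\ip{\kappa_k(R_1,\dots,R_k)v_k}{v_k},\qquad v=V^{1/2}u.
\end{equation}
We call a function of $k$ variables \emph{even} if it is unchanged when all the variables change sign together. Finally, let
\[
\Tube_k=\Big\{\alpha\in\C^k:\ \sum_j|\IM\alpha_j|<\frac\pi2\Big\}.
\]

\begin{theorem}\label{wick}
For bosons and for fermions, the monotone covariances are exactly the forms $q^\kappa$ with
\begin{equation}\label{kappaG}
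\kappa_k(\tanh\alpha_1,\dots,\tanh\alpha_k)=\frac{G_k(\alpha)}{\cosh\alpha_1\cdots\cosh\alpha_k},
\end{equation}
where each $G_k:\Tube_k\to\C_+$ is holomorphic, symmetric, even, and real on $\R^k$. The functions $G_k$ are unique.
\end{theorem}

\subsubsection{The idea of the proof}
In degree one, invariance forces $q_{I+R}(y)=\ip{f(R)y}{y}$ for some function $f$. By doubling the number of modes we turn monotonicity into the transformer inequality of Kubo and Ando \cite{KA} for complex matrices. L\"owner's theorem then continues $f(\tanh\alpha)\cosh\alpha$ to the strip.

In degree $k$ we place all but one of the tensor factors in modes that the channel does not touch. This gives the same continuation in each variable separately. The separate continuations extend to the convex hull of their domains, which is $\Tube_k$. When $k=2$, this tube is a product of two strips in the coordinates $\alpha_1\pm\alpha_2$, and the symmetries of $G_2$ say exactly that it is even in each of these coordinates. This is why an unrestricted function of two variables appears in Theorem \ref{main}.

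\subsection{The structure of the paper}
Section \ref{background} contains the linear algebra that we need, and Section \ref{foundations} the function theory. Theorems \ref{wick} and \ref{main} are proved in Section \ref{classification}. In Section \ref{special} we identify several classes of metrics through their parameters.

\section{Background}\label{background}

Throughout, we put
\[
\J=(-1,1)\setminus\{0\}\quad\text{(bosons)},\qquad \J=(-1,1)\quad\text{(fermions)}.
\]

\subsection{Admissible matrices}
Call a positive definite Hermitian matrix $A$ of even size \emph{admissible} if the matrix $R$ in \eqref{VR} has spectrum in $\J$. Every admissible $A$ can be written as $SA_0S^T$, with $S$ real and invertible and $A_0$ a two-point matrix. For fermions take $S=V^{1/2}$. For bosons use the fact that every invertible real antisymmetric matrix is congruent to $\Omega$.

Let $q$ be a monotone covariance. If $X$ is invertible and $XAX^T=A'$, then monotonicity for $X$ and $X^{-1}$ gives
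\begin{equation}\label{invariance}
q_A(X^Tu)=q_{A'}(u).
\end{equation}
Hence the formula $q_{SA_0S^T}(u)=q_{A_0}(S^Tu)$ extends $q$ unambiguously to admissible matrices, and the extension is again monotone. Since $q_A(u)=q_{I+R}(V^{1/2}u)$, it suffices to study the forms $q_{I+R}$.

Put
\[
\sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \pm i\end{pmatrix},
\]
so that $\sigma e_\pm=\pm e_\pm$. After a real orthogonal change of basis, $R$ has the \emph{normal form} $r_1\sigma\oplus\dots\oplus r_n\sigma$ with $r_j\in\J$. We write $e_{j,\pm}$ for the copy of $e_\pm$ in the $j$th mode.

\subsection{Complex tensors}
We extend $q_A$ to a Hermitian form on complex tensors by $q_A(u+iv)=q_A(u)+q_A(v)$. This preserves monotonicity, and $q_A(\overline u)=q_A(u)$. If the $\kappa_k$ are real and even, then $\kappa_k(R_1,\dots,R_k)$ is a real matrix, so \eqref{qkappa} remains valid for complex $u$.

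We write $z_1\cdots z_k$ for the orthogonal projection of $z_1\otimes\dots\otimes z_k$ onto the symmetric tensors (bosons) or the antisymmetric tensors (fermions). If the $z_j$ are mutually orthogonal, then
\begin{equation}\label{normprod}
k!\,\|z_1\cdots z_k\|^2=\|z_1\|^2\cdots\|z_k\|^2 .
\end{equation}

\section{Foundations}\label{foundations}

\subsection{The transformer inequality}

\begin{definition}
A function $f:\J\to(0,\infty)$ satisfies the \emph{transformer inequality} if
\[
Yf(T)Y^*\le f(T')
\]
whenever $T$ and $T'$ are Hermitian matrices with spectra in $\J$ and $Y$ is a complex matrix such that
\[
Y(I+T)Y^*\le I+T'\qquad\text{and}\qquad Y(I-T)Y^*\le I-T'.
\]
\end{definition}

Up to a change of variable, the next lemma goes back to Donoghue \cite{Do} and to Kubo and Ando \cite{KA}. The removal of the puncture is in the spirit of Chandler \cite{Ch}. We give the proof in the form that we need.

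\begin{lemma}\label{onevar}
For $f:\J\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $f$ satisfies the transformer inequality.
\item For some nonzero finite positive measure $\mu$ on $[-1,1]$,
\[
f(r)=\int\frac{1-r^2}{1-\lambda r}\,d\mu(\lambda).
\]
\item $G(\alpha)=f(\tanh\alpha)\cosh\alpha$ extends to a holomorphic map $\Strip\to\C_+$.
\end{enumerate}
When these hold, $\log G$ is $1$-Lipschitz on $\R$.
\end{lemma}

\begin{proof}
$(1\Rightarrow2)$. Take $T=\diag(r_1,r_2)$, $Y=(\sqrt t,\sqrt{1-t})$ and $T'=tr_1+(1-t)r_2$. This shows that $f$ satisfies the concavity inequality for any three points of $\J$. So $f$ is Lipschitz on $\J\cap[-c,c]$ for each $c<1$, and it extends to a positive continuous concave function on $(-1,1)$. Put
\[
\varphi(x)=(1+x)f\Big(\frac{x-1}{x+1}\Big),\qquad x>0.
\]
Let $0<x_1\le x_2$ be matrices of which $1$ is not an eigenvalue. Set
\[
T_j=(x_j-I)(x_j+I)^{-1},\qquad Y=(I+x_2)^{-1/2}(I+x_1)^{1/2}.
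\]
Then $Y(I-T_1)Y^*=I-T_2$, and
\[
Y(I+T_1)Y^*=2(I+x_2)^{-1/2}x_1(I+x_2)^{-1/2}\le I+T_2.
\]
Hence $Yf(T_1)Y^*\le f(T_2)$, which says that $\varphi(x_1)\le\varphi(x_2)$. Replacing $x_j$ by $x_j+\eta I$ and letting $\eta\downarrow0$ removes the restriction on the eigenvalues. So $\varphi$ is operator monotone. Theorem \ref{lowner} gives (2), with $x=(1+r)/(1-r)$ and $\lambda=(t-1)/(t+1)$.

$(2\Rightarrow1)$. It suffices to treat $f(r)=(1-r^2)/(1-\lambda r)$. With $p=(1+\lambda)/2$,
\[
f(T)^{-1}=p(I+T)^{-1}+(1-p)(I-T)^{-1}.
\]
For $B,C>0$, the inequalities $YBY^*\le C$ and $Y^*C^{-1}Y\le B^{-1}$ are equivalent, since both say that $\|C^{-1/2}YB^{1/2}\|\le1$. In the second form the two hypotheses can be averaged, and (1) follows.

$(2\Leftrightarrow3)$. This is Theorem \ref{herglotz}, because for $r=\tanh\alpha$ we have
\[
\frac{1-r^2}{1-\lambda r}\cosh\alpha=\frac1{\cosh\alpha-\lambda\sinh\alpha}.
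\]
The logarithmic derivative of the right side has modulus at most $1$ on $\R$. Hence $|G'|\le G$ there.
\end{proof}

\subsection{Continuation from a cross}
The following is a bounded form of the flat tube theorem of Bernstein, Malgrange and Zerner; see \cite{JP} for such results.

\begin{lemma}\label{cross}
Let $G:\R^k\to(0,\infty)$ be continuous. Suppose that for each $j$, and for almost every value of the other variables, the function $\alpha_j\mapsto G(\alpha)$ extends to a holomorphic map $\Strip\to\C_+$. Then $G$ extends to a holomorphic map $\Tube_k\to\C_+$.
\end{lemma}

\begin{proof}
Put $\omega=(G-1)/(G+1)$. The one-variable extensions of $\omega$ are bounded by $1$. For an integer $p\ge1$ let
\[
W_p(\xi)=\int_{\R^k}\omega(\alpha)^p\,e^{-\sum\alpha_j^2}\,e^{-i\alpha\cdot\xi}\,d\alpha .
\]
Move the contour of integration in $\alpha_j$ to $\IM\alpha_j=-t\operatorname{sgn}\xi_j$, and let $t\uparrow\pi/2$. As $j$ is arbitrary, we obtain
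\[
|W_p(\xi)|\le\pi^{k/2}e^{\pi^2/4}\exp\Big(-\frac\pi2\max_j|\xi_j|\Big).
\]
Since $|\xi\cdot\IM\alpha|\le\max_j|\xi_j|\sum_j|\IM\alpha_j|$, the formula
\[
\omega_p(\alpha)=\frac{e^{\sum\alpha_j^2}}{(2\pi)^k}\int_{\R^k}W_p(\xi)e^{i\alpha\cdot\xi}\,d\xi
\]
defines a holomorphic function on $\Tube_k$. Moreover $|\omega_p(\alpha)|\le C(\alpha)$, with $C(\alpha)$ independent of $p$.

By Fourier inversion, $\omega_p=\omega^p$ on $\R^k$. By the identity theorem, $\omega_p=\omega_1^p$ on $\Tube_k$. Letting $p\to\infty$ shows that $|\omega_1|\le1$, and the maximum principle makes this inequality strict. The required extension is $(1+\omega_1)/(1-\omega_1)$.
\end{proof}

\subsection{Even functions}

\begin{lemma}\label{even}
The formula
\[
G(\theta_1,\dots,\theta_d)=h(\cosh\theta_1,\dots,\cosh\theta_d)
\]
gives a bijection between $\PR_d$ and the holomorphic maps $G:\Strip^d\to\C_+$ that are real on $\R^d$ and even in each variable separately.
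\end{lemma}

\begin{proof}
The map $\zeta=\tanh(\theta/2)$ is an odd conformal map of $\Strip$ onto the unit disk, and $\cosh\theta=(1+\zeta^2)/(1-\zeta^2)$. A holomorphic function on the polydisk that is even in each $\zeta_j$ is, by its power series, a holomorphic function of $\zeta_1^2,\dots,\zeta_d^2$. Since $z\mapsto(1+z)/(1-z)$ maps the disk conformally onto $\C_+$, such a $G$ comes from a unique holomorphic $h:\C_+^d\to\C_+$. This $h$ is real on $[1,\infty)^d$, and hence on $(0,\infty)^d$. The converse is immediate.
\end{proof}

\section{The classification}\label{classification}

A \emph{slice} of a function of $k$ variables is a function of one variable obtained by fixing the others. We prove Theorem \ref{wick} in the following longer form.

\begin{theorem}\label{full}
Let $q$ assign a positive definite quadratic form on $F(n)$ to each two-point matrix on $n$ modes, for all $n$. The following are equivalent.
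\begin{enumerate}
\item $q$ is a monotone covariance.
\item $q=q^\kappa$, where each $\kappa_k:\J^k\to(0,\infty)$ is symmetric and even, and all its slices satisfy the transformer inequality.
\item $q=q^\kappa$, where each $\kappa_k$ is given by \eqref{kappaG} with $G_k$ as in Theorem \ref{wick}.
\end{enumerate}
\end{theorem}

The implication $(1\Rightarrow2)$ occupies Sections \ref{kernel} and \ref{slices}, in which $q$ is a fixed monotone covariance. The other two implications are proved in Section \ref{rest}.

\subsection{The construction of the kernels}\label{kernel}
As in \cite{MC,Pe}, we begin by adding and discarding subsystems.

Suppose that $A=A^1\oplus\dots\oplus A^N$ with admissible summands. Expand tensors in the standard basis. The \emph{support} of a basis tensor is the set of summands to which its factors belong. For $S\subset\{1,\dots,N\}$, let $F^S$ consist of the elements of $F(n)$ in which only basis tensors with support exactly $S$ occur.

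\begin{lemma}\label{orth}
The inclusion of the tensors over a partial direct sum into the tensors over $A$ is an isometry for $q$. The spaces $F^S$ are mutually orthogonal for $q_A$.
\end{lemma}

\begin{proof}
Write $A=B\oplus B'$, where $B$ is the partial sum. The matrices $X=(I\ \ 0)$ and $X^T$ satisfy $XAX^T=B$ and $X^TBX\le A$. So the inclusion of tensors and the projection back are both contractions. The projection is a left inverse of the inclusion, so the inclusion is isometric.

The composite in the other order is a contractive idempotent, hence an orthogonal projection for $q_A$. If $j\in S\setminus S'$, let $B$ be the sum of all the summands except $A^j$. Then $F^{S'}$ lies in the range of this projection and $F^S$ lies in its kernel.
\end{proof}

For $k\in K$ and $r_1,\dots,r_k\in\J$, define
\begin{equation}\label{defkappa}
\kappa_k(r_1,\dots,r_k)=q_{I+(r_1\sigma\oplus\dots\oplus r_k\sigma)}(e_{1,+}\cdots e_{k,+})>0.
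\end{equation}
Call a tensor \emph{multilinear} if it is a linear combination of products of vectors from distinct modes.

\begin{lemma}\label{multilinear}
The functions $\kappa_k$ are symmetric and even. If $R$ is in normal form, then $q_{I+R}$ and $q^\kappa_{I+R}$ agree on multilinear tensors.
\end{lemma}

\begin{proof}
Let $R=r_1\sigma\oplus\dots\oplus r_k\sigma$. For $\epsilon\in\{\pm\}^k$ put $e_\epsilon=e_{1,\epsilon_1}\cdots e_{k,\epsilon_k}$. Rotations of the individual modes commute with $R$, so by \eqref{invariance} they form a torus of unitaries for $q_{I+R}$. The $e_\epsilon$ transform by distinct characters of this torus, and so are mutually orthogonal.

The reflection $\diag(1,-1)$ changes $\sigma$ to $-\sigma$ and exchanges $e_+$ with $e_-$. Therefore
\[
q_{I+R}(e_\epsilon)=\kappa_k(\epsilon_1r_1,\dots,\epsilon_kr_k).
\]
Permuting the modes shows that $\kappa_k$ is symmetric. Since $e_{-\cdots-}$ is the conjugate of $e_{+\cdots+}$, it is also even. By \eqref{normprod}, the form $q^\kappa_{I+R}$ takes the same values on the $e_\epsilon$, and they are orthogonal for it too.

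For an arbitrary normal form, apply Lemma \ref{orth} with the modes as summands. Its conclusions also hold for $q^\kappa$, directly from \eqref{qkappa}. This reduces the claim to the case just treated.
\end{proof}

To reach arbitrary tensors, we spread them over many copies of the system. The decomposition below is that of Hoeffding \cite{Hoe} for $U$-statistics.

\begin{proposition}\label{form}
We have $q=q^\kappa$.
\end{proposition}

\begin{proof}
Both $q_{I+R}$ and $q^\kappa_{I+R}$ are equivariant under real orthogonal matrices, so we may take $R$ in normal form. Let $R^{(N)}$ be the direct sum of $N$ copies of $R$. Let $\iota_c$ be the inclusion of $\R^{2n}$ as the $c$th copy, and put
\[
L_N=N^{-1/2}(\iota_1+\dots+\iota_N).
\]
Then $L_N$ is $\iota_1$ followed by a real orthogonal matrix that commutes with $R^{(N)}$. By Lemma \ref{orth} and \eqref{invariance}, $q_{I+R}(u)=q_{I+R^{(N)}}(L_Nu)$.

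For $u=(u_k)\in F(n)$ and $j\le k$, put
\[
u_{k,j}=\sum_{c}(\iota_{c(1)}\otimes\dots\otimes\iota_{c(k)})u_k,
\]
where $c$ runs over the surjections $\{1,\dots,k\}\to\{1,\dots,j\}$. This is a symmetric or antisymmetric tensor over $j$ copies, and it does not depend on $N$. The component of $L_Nu$ supported on any given set of $j$ copies is a relabelling of $\sum_{k\ge j}N^{-k/2}u_{k,j}$. By Lemma \ref{orth},
\[
q_{I+R}(u)=\sum_j\binom Nj\,q_{I+R^{(j)}}\Big(\sum_{k\ge j}N^{-k/2}u_{k,j}\Big).
\]
All the sums have a bounded number of nonzero terms. Letting $N\to\infty$ gives
\[
q_{I+R}(u)=\sum_{j\in K}\frac1{j!}\,q_{I+R^{(j)}}(u_{j,j}).
\]
The same argument applies to $q^\kappa$. Each $u_{j,j}$ has one factor in each copy, so it is multilinear. Lemma \ref{multilinear} finishes the proof.
\end{proof}

\subsection{The slices}\label{slices}

\begin{proposition}\label{sliceprop}
Every slice of $\kappa_k$ satisfies the transformer inequality.
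\end{proposition}

\begin{proof}
By symmetry, it is enough to consider $f(r)=\kappa_k(r,s_2,\dots,s_k)$, where the $s_j\in\J$ are fixed. Put $Q=s_2\sigma\oplus\dots\oplus s_k\sigma$, and label its modes $2,\dots,k$. For a complex vector $z$ in the space on which $R$ acts, Proposition \ref{form} and \eqref{normprod} give
\[
q_{I+(R\oplus Q)}(z\,e_{2,+}\cdots e_{k,+})=\ip{f(R)z}{z}.
\]
Apply monotonicity to $X\oplus I$. For real $X$, and admissible $I+R$ and $I+R'$ with $R$ and $R'$ purely imaginary, we obtain
\begin{equation}\label{realtrans}
X(I+R)X^T\le I+R'\quad\Longrightarrow\quad Xf(R)X^T\le f(R').
\end{equation}

Now let $T$, $T'$ and $Y$ be as in the definition of the transformer inequality. Let $U$ and $U'$ be unitary matrices of the form
\[
\frac1{\sqrt2}\begin{pmatrix}I&I\\-iI&iI\end{pmatrix},
\]
of twice the sizes of $T$ and $T'$. Put
\begin{gather*}
X=U'(Y\oplus\overline Y)U^*=\begin{pmatrix}\RE Y&-\IM Y\\ \IM Y&\RE Y\end{pmatrix},\\
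R=U(T\oplus-\overline T)U^*,\qquad R'=U'(T'\oplus-\overline{T'})U'^*.
\end{gather*}
Then $X$ is real. The same computation, applied to $iT$ and $iT'$, shows that $R$ and $R'$ are purely imaginary. They are Hermitian, with spectra in $\J$. Moreover,
\[
U'^*X(I+R)X^TU'=Y(I+T)Y^*\oplus\overline{Y(I-T)Y^*}\le U'^*(I+R')U'.
\]
So \eqref{realtrans} applies. After conjugation by $U'$, the first diagonal block of its conclusion is $Yf(T)Y^*\le f(T')$.
\end{proof}

This proves $(1\Rightarrow2)$ in Theorem \ref{full}.

\subsection{Analytic continuation and the converse}\label{rest}

\begin{proof}[Proof of $(2\Rightarrow3)$]
Define $G_k$ by \eqref{kappaG} at the real points where every $\tanh\alpha_j$ lies in $\J$. By Lemma \ref{onevar}, $\log G_k$ is $1$-Lipschitz in each variable. So $G_k$ extends to a positive continuous function on $\R^k$. By the same lemma, almost every slice extends to a holomorphic map $\Strip\to\C_+$. Lemma \ref{cross} extends $G_k$ to $\Tube_k$. The extension is symmetric and even by the identity theorem.
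\end{proof}

For $(3\Rightarrow1)$ we prove a little more than is needed. The argument, which works one tensor factor at a time, is also used in interpolation theory. See Ameur \cite{Am}, who relates such functions to the work of Kor\'anyi \cite{Ko}.

\begin{proposition}\label{suff}
Let $\kappa$ be as in (3), and let $A$ and $A'$ be arbitrary positive definite Hermitian matrices. If $X$ is real and $XAX^T\le A'$, then $q^\kappa_A(X^Tu)\le q^\kappa_{A'}(u)$.
\end{proposition}

\begin{proof}
Put $Y=V'^{-1/2}XV^{1/2}$. Then $Y(I+R)Y^T\le I+R'$, and complex conjugation gives $Y(I-R)Y^T\le I-R'$. A point with all coordinates real except one, which lies in $\Strip$, belongs to $\Tube_k$. So by Lemma \ref{onevar}, each slice $f$ of $\kappa_k$ satisfies the transformer inequality on $(-1,1)$. In particular
\begin{equation}\label{step}
\ip{f(R)Y^Tz}{Y^Tz}\le\ip{f(R')z}{z}.
\end{equation}

For Hermitian matrices $T^1,\dots,T^k$ with spectra in $(-1,1)$, possibly of different sizes, let $[T^1,\dots,T^k]$ be the quadratic form of $\kappa_k(T^1,\dots,T^k)$ on the full tensor product, with $T^j$ acting on the $j$th factor. Diagonalize all the $T^l$ with $l\ne j$. The form becomes a direct sum of forms $\ip{f(T^j)z}{z}$, where $f$ runs over slices of $\kappa_k$. By \eqref{step}, its value does not increase if we replace $R'$ by $R$ in the $j$th place and apply $Y^T$ to the $j$th factor. Doing this for $j=1,\dots,k$ gives
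\[
[R,\dots,R](Y^Tv)\le[R',\dots,R'](v).
\]
Take $v=V'^{1/2}u_k$, for which $Y^Tv=V^{1/2}X^Tu_k$, and sum over $k$ with the weights $k!$.
\end{proof}

This completes the proof of Theorem \ref{full}. Formula \eqref{defkappa} recovers $\kappa_k$ from $q^\kappa$, and $G_k$ is determined by its real values. So Theorem \ref{wick} is proved as well.

\subsection{Proof of Theorem \ref{main}}
Translations of the mean are invertible Gaussian channels, so a monotone metric does not depend on $m$. For bosons, pair a tangent vector with $(y,H)\in S^1(n)\oplus S^2(n)$ by
\[
y\cdot\dot m+\sum_{j,l}H_{jl}\dot A_{jl}.
\]
For fermions, omit $y$ and use $\IM\dot A$ in place of $\dot A$. The transpose of the tangent map of a channel is $u\mapsto X^Tu$. A linear map is a contraction if and only if its transpose is a contraction for the dual forms. Hence monotone metrics are exactly the duals of monotone covariances, with $K=\{1,2\}$ when means are present and $K=\{2\}$ when they are not.

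We apply Theorem \ref{wick}. Since $\Tube_1=\Strip$, Lemma \ref{even} shows that the possible $G_1$ are the functions $h_1(\cosh\alpha)$ with $h_1\in\PR_1$. Next,
\[
|\IM\alpha|+|\IM\beta|=\max\{|\IM(\alpha+\beta)|,|\IM(\alpha-\beta)|\},
\]
so $(\theta_1,\theta_2)=(\alpha+\beta,\alpha-\beta)$ maps $\Tube_2$ onto $\Strip^2$. Exchanging $\alpha$ and $\beta$ changes the sign of $\theta_2$ alone, and negating them changes the signs of both $\theta_j$. Thus $G_2$ is symmetric and even if and only if it is even in each $\theta_j$ separately. By Lemma \ref{even}, the possible $G_2$ are
\[
G_2(\alpha,\beta)=h_2\big(\cosh(\alpha+\beta),\cosh(\alpha-\beta)\big),\qquad h_2\in\PR_2.
\]

The operator $\kappa_k(R_1,\dots,R_k)$ is real and preserves $S^k(n)$. So the dual of \eqref{qkappa} is obtained by inverting $k!$, $\kappa_k$ and $V$. View a $2$-tensor as a matrix $H$. Then $R_1H=RH$ and $R_2H=HR^T=-HR$, so $\kappa_2(R_1,R_2)$ multiplies $P_rHP_s$ by $\kappa_2(r,-s)$. This gives \eqref{metric}, with $k_1=\kappa_1$ and $k_2(r,s)=\kappa_2(r,-s)$. The stated formulas follow because, for $r=\tanh\alpha$ and $s=\tanh\beta$,
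\[
w_r=\frac1{\cosh\alpha},\qquad \cosh(\alpha\mp\beta)=\frac{1\mp rs}{w_rw_s}.
\]
Uniqueness follows from Theorem \ref{wick} and Lemma \ref{even}. \qed

\section{Special classes of metrics}\label{special}

\subsection{The Petz metrics}
For bosons we take the formula in Theorem \ref{petz} as the definition of a Petz metric. The following calculation is essentially that of \cite{Be,Kim}.

\begin{proposition}\label{petzprop}
The Petz metric with parameter $h$ induces the monotone covariance with
\[
G_k(\alpha)=h\big(\cosh(\alpha_1+\dots+\alpha_k)\big).
\]
Its restriction to the Gaussian states has $h_1=h$ and $h_2(a,b)=h(a)$.
\end{proposition}

\begin{proof}
Put $M(x,y)=y\varphi(x/y)$, so that $M(e^\theta,e^{-\theta})=h(\cosh\theta)$. The dual of the Petz metric assigns the value $\sum M(p_j,p_l)|O_{jl}|^2$ to a centered observable $O$. If $\rho O\rho^{-1}$ is a multiple of $O$, then by homogeneity this value is $M(\tr\rho OO^*,\tr\rho O^*O)$.

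After a linear change of the fields, we may assume that $V=I$ and that $R$ is in normal form. The fields along the $e_{j,\pm}$ are multiples of creation and annihilation operators. Let $u=z_1\cdots z_k$ be a product of such vectors, with $Rz_j=r_jz_j$, and let $O$ be the corresponding Wick polynomial. Then $\rho O\rho^{-1}$ is a multiple of $O$. By Wick's theorem, distinct monomials are orthogonal, and
\[
\tr\rho O^*O=k!\,\|u\|^2\prod_j(1+r_j),\qquad \tr\rho OO^*=k!\,\|u\|^2\prod_j(1-r_j).
\]
Since $1\pm\tanh\alpha=e^{\pm\alpha}/\cosh\alpha$, the formula for $G_k$ follows.

The tangent vectors to the Gaussian states are the operators $\int_0^1\rho^tO\rho^{1-t}\,dt$, where $O$ is a Wick polynomial of degree one or two (only two, for fermions). On each monomial, this integral is a positive multiple of the operator with entries $M(p_j,p_l)O_{jl}$. Hence the restricted metric is dual to the restricted covariance, which gives the last assertion.
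\end{proof}

On one mode only $s=\pm r$ occurs in \eqref{metric}, so only the values $h_2(a,1)$ and $h_2(1,b)$ enter. These determine a Petz metric, but not a general monotone metric. For instance,
\[
h_2=1\qquad\text{and}\qquad h_2=1+\frac{(a-1)(b-1)}{(a+1)(b+1)}
\]
both lie in $\PR_2$ and agree on one mode.

\subsection{Extremal metrics and Gaussian measurements}
Call a monotone metric \emph{normalized} if $h_1(1)=1$ and $h_2(1,1)=1$. Among normalized Petz metrics the Bures metric is the smallest.

\begin{corollary}
The parameter of a normalized monotone metric satisfies
\[
\frac1{\max(a,b)}\le h_2(a,b)\le\max(a,b),\qquad a,b\ge1,
\]
and both bounds are sharp at every point. There is neither a smallest nor a largest normalized monotone metric.
\end{corollary}

\begin{proof}
Write $a=e^{p\alpha_0}$ and $b=e^{p'\alpha_0}$, where $\alpha_0=\log\max(a,b)$ and $p,p'\in[0,1]$. By Lemma \ref{onevar} and Theorem \ref{herglotz}, the logarithm of $h_2(e^{p\alpha},e^{p'\alpha})$ is $1$-Lipschitz on $\R$. It vanishes at $0$, which gives the bounds. They are attained by $a$, $b$, $1/a$ and $1/b$.

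The off-diagonal tangent vectors of two-mode states isolate each value $k_2(r,s)$ with $r,s\in\J$. The corresponding pairs $(a,b)$ are dense in $[1,\infty)^2$. So a smallest metric would have $h_2=\max(a,b)$ there, and a largest one would have the reciprocal. Neither function is analytic.
\end{proof}

A Gaussian measurement of a bosonic state has a normally distributed outcome, with mean $Xm+d$ and covariance $C=XVX^T+Y$, where $Y$ is real and $Y\ge iX\Omega X^T$. We assume that $C$ is invertible. The Fisher information of such measurements, including joint measurements on several systems, is studied in \cite{CLAM,NMSM}.

\begin{corollary}\label{measure}
For every normalized monotone metric $g$, the Fisher information of a Gaussian measurement on $N$ copies of a curve of bosonic Gaussian states is at most $Ng(\dot m,\dot A)$.
\end{corollary}

\begin{proof}
Formula \eqref{metric} is additive over copies, so take $N=1$. We have $XAX^T\le C$, so Proposition \ref{suff} applies with $A'=C$. As $C$ is real, $R'=0$. Then \eqref{metric} at $C$ is the classical Fisher metric of the normal family. Pass to the dual forms.
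\end{proof}

For thermal states, the choice $h_2=b$ bounds the information about $\nu$ by $N/(\nu^2+1)$. Homodyne detection gives $N/(2\nu^2)$, so this is sharp as $\nu\downarrow1$. Every normalized Petz metric gives $N/(\nu^2-1)$, which diverges in that limit.

\subsection{Constant corrections to the Fisher metric}
Kerskens \cite{Ke} proved that the Bures metric is the only normalized Petz metric whose dual on one mode differs from the classical one by a constant invariant form. Such forms are the multiples of $\tr(H\Omega H\Omega)$. We can now drop the restriction to Petz's family.

\begin{corollary}
Suppose that the dual of a monotone metric on centered bosonic states is given on one mode by
\[
2\tr(HVHV)+2c\tr(H\Omega H\Omega)
\]
for a constant $c$. Then $-1\le c\le1$, and the same formula holds on any number of modes. Every such $c$ occurs.
\end{corollary}

\begin{proof}
The displayed form has $k_2(r,s)=1-crs$. With $t=(1+c)/2$, this corresponds to the function $ta+(1-t)b$. The hypothesis says that $h_2$ agrees with this function when $a=1$ or $b=1$. Positivity for large $a$ and $b$ gives $0\le t\le1$, and for these $t$ the function lies in $\PR_2$.

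It remains to prove uniqueness. By the Julia--Wolff lemma, for each $b\in\C_+$ the limit
\[
\tau(b)=\lim_{a\to+\infty}h_2(a,b)/a
\]
exists in $[0,\infty)$, and $\RE h_2(a,b)\ge\tau(b)\RE a$. For $a\ge1$, the functions $h_2(a,\cdot)/a$ have positive real part and are bounded at $b=1$. They form a normal family, so $\tau$ is holomorphic. Being real, it is the constant $\tau(1)=t$. Thus $h_2-ta$ has nonnegative real part.

The same argument in the second variable shows that $h_2-ta-(1-t)b$ has nonnegative real part. It vanishes at $(1,1)$, so it vanishes identically.
\end{proof}

\subsection{The Hessian metrics}
The two-point matrices on $n$ modes form a convex open subset of an affine space, so it makes sense to ask whether a metric is a Hessian. On the full state space, the only Petz metrics that are Hessians in the affine coordinates are the multiples of the Bogoliubov--Kubo--Mori metric \cite[Chapter 7]{AN}.

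\begin{theorem}\label{hessian}
Let $g$ be a monotone metric on centered bosonic or on fermionic Gaussian states. The following are equivalent.
\begin{enumerate}
\item On any number of modes, $g$ is the Hessian of a $C^2$ function of $A$.
\item For some nonzero even finite positive measure $\mu$ on $[-1,1]$,
\begin{equation}\label{hesskernel}
\frac1{k_2(r,s)}=\int\frac{d\mu(\lambda)}{(1-\lambda r)(1-\lambda s)}.
\end{equation}
\end{enumerate}
Every such $\mu$ occurs. A potential is
\begin{align*}
&-\frac12\int\log\det(V-i\lambda\Omega)\,d\mu(\lambda)&&\text{for bosons},\\
&-\frac12\int\lambda^{-2}\log\det(I-\lambda R)\,d\mu(\lambda)&&\text{for fermions},
\end{align*}
where the second integrand is defined at $\lambda=0$ by continuity.
\end{theorem}

\begin{proof}
Given $\mu$, define $k_2$ by \eqref{hesskernel}. Then $\kappa_2(r,s)=k_2(r,-s)$ is symmetric and even. The function
\[
\frac1{\kappa_2(\tanh\alpha,s)\cosh\alpha}=\int\frac{d\mu(\lambda)}{(\cosh\alpha-\lambda\sinh\alpha)(1+\lambda s)}
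\]
maps $\Strip$ to $\C_+$, and so does its reciprocal. By Lemma \ref{onevar} and Theorem \ref{full}, $k_2$ defines a monotone metric. The second derivative of $-\log\det B$ in the direction $\dot B$ is $\tr(B^{-1}\dot B)^2$. This shows that the stated functions are potentials, and proves $(2\Rightarrow1)$.

Assume (1). Consider the two-mode states indexed by real symmetric $2\times2$ matrices $M$ as follows:
\[
V=M\otimes I_2,\ \ M>I\quad\text{(bosons)},\qquad R=M\otimes\sigma,\ \ 0<M<I\quad\text{(fermions)}.
\]
At $M=\diag(x_1,x_2)$, formula \eqref{metric} reads
\[
g(\dot M)=\sum_{j,l}c(x_j,x_l)\dot M_{jl}^2 .
\]
For fermions $c(r,s)=1/k_2(r,s)$, and for bosons $c(1/r,1/s)=rs/k_2(r,s)$.

This metric is invariant under orthogonal conjugation of $M$. By averaging over $O(2)$, we may assume that its potential is a symmetric function of the eigenvalues of $M$. There is no term $\dot M_{11}\dot M_{22}$ in $g$, so the potential has the form $\chi(x_1)+\chi(x_2)$. For $x_1\ne x_2$, adding $t$ to both off-diagonal entries moves the eigenvalues by $\pm t^2/(x_1-x_2)+O(t^4)$. Hence
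\[
(x_1-x_2)\,c(x_1,x_2)=\chi'(x_1)-\chi'(x_2).
\]
In both cases it follows that $D(r,s)=(r-s)/k_2(r,s)$ satisfies
\[
D(r,s)=D(r,t)-D(s,t)
\]
for $r,s,t\in(0,1)$. By Theorem \ref{main}, $D$ is real analytic on $(-1,1)^2$. So the identity holds on $(-1,1)^3$, and $t=0$ gives
\begin{equation}\label{divdiff}
\frac{r-s}{k_2(r,s)}=\frac r{k_2(r,0)}-\frac s{k_2(s,0)}.
\end{equation}

Finally, $1/G_2(\alpha,0)$ is an even holomorphic map $\Strip\to\C_+$ which is real on $\R$. Theorem \ref{herglotz} represents it by a measure $\mu$, which we may take to be even. This says that
\[
\frac1{k_2(r,0)}=\int\frac{d\mu(\lambda)}{1-\lambda r}.
\]
Substituting in \eqref{divdiff} gives \eqref{hesskernel}.
\end{proof}

The measure $d\lambda/2$ gives the Bogoliubov--Kubo--Mori metric. For bosons, the point mass at $0$ gives the Fisher metric of the Wigner function. The Bregman divergence of a potential with Hessian $g$ is
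\[
\int_0^1(1-t)\,g_{A'+t(A-A')}(A-A')\,dt,
\]
and Gaussian channels act affinely on two-point matrices. So each potential in Theorem \ref{hessian} gives a divergence that decreases under Gaussian channels. Conversely, if the Bregman divergence of a $C^2$ potential with positive definite Hessian has this property, then that Hessian is a monotone metric. Theorem \ref{hessian} therefore lists all such divergences.

\end{document}
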